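\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem*{Mthm}{Main Theorem}
\newtheorem*{Old}{The 1-3-5 Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\def\LL{\mathcal{L}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sg}{sg}
\def\eps{\varepsilon}
\def\ee{\mathbf{e}}

\begin{document}

\title[Optimal target sets and arbitrary linear forms]{The 1-3-5 Theorem: Optimal Target Sets and Arbitrary Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Machiavelo and Tsopanidis proved Sun's conjecture that each natural number equals $x^2+y^2+z^2+t^2$ for some $x,y,z,t\in\NN$ that make $x+3y+5z$ a square. We show that this square can always be taken from one fixed set with $O(\log X\log\log X)$ elements up to $X$, and that this order of growth is optimal. For every linear form with coprime coefficients, one of them positive, and for every $h$, we determine which numbers with large odd part have a representation that makes the form an $h$-th power; for squares and cubes they all do. We also show that, with integer variables, $x+3y+5z$ can be made a power of $4$ for every positive integer, and that the refinements of the 1-3-5 theorem conjectured by Sun and by Machiavelo, Reis and Tsopanidis have $O(M^{3/4+\eps})$ exceptions up to $M$.
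\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lagrange, four squares suffice to represent each element of $\NN=\{0,1,2,\ldots\}$. The following refinement was conjectured by Sun \cite[Conjecture 4.3]{Sun17} and proved by Machiavelo and Tsopanidis \cite{MT}, with the help of the computations in \cite{MRT,CMR}.

\begin{Old}
For each $m\in\NN$ there are $x,y,z,t,n\in\NN$ with $x^2+y^2+z^2+t^2=m$ and $x+3y+5z=n^2$.
\end{Old}

For integer variables and $16\nmid m$, one can have $x+3y+5z\in\{1,4,9,36\}$ (see \cite[Theorem 15]{MT}). Wu and Sun \cite{WuSun} obtained the set $\{1,4\}$ for sufficiently large $m$, and left the remaining $m$ open. Other particular linear forms were treated by She and Wu \cite{SheWu} and by Zhou and She \cite{ZhouShe}. More recently, Wu and She \cite{WuShe} made $ax+by$ a square, in natural numbers and for large $m$ of bounded $2$-adic order, when $a,b$ are positive and coprime and the group of units modulo $a^2+b^2$ is cyclic (see their Theorem 1.1).

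Two strengthenings of the 1-3-5 theorem have been proposed. Sun \cite[Conjecture 4.9(ii)]{Sun19} predicts that for $m>0$ one can take $n>0$ and one of $3x,y,z$ a square. Machiavelo, Reis and Tsopanidis \cite[Conjecture 2]{MRT} predict that, for large $m$ not divisible by $16$, one can take $x\in\{0,3\}$ or $y\in\{0,1\}$, and that $xy=0$ is possible for exactly $5/6$ of these numbers. (He \cite{He} has announced a result with two square conditions on other linear forms, which we do not use.)

We prove four results.
\begin{itemize}
\item The 1-3-5 theorem remains true, for \emph{every} $m\in\NN$, if the set of squares is replaced by a suitable subset with $O(\log X\log\log X)$ elements up to $X$. No set of smaller order of growth works, whether it consists of squares or not (Main Theorem, Section~\ref{sec:nat}).
\item Let $a,b,c,d$ be integers with no common factor, at least one of them positive. A number $m$ with large odd part has a representation in positive integers that makes $ax+by+cz+dt$ an $h$-th power if and only if $(a^2+b^2+c^2+d^2)m$ is not of the form $4^r(8u+7)$ with $r\not\equiv0,\pm1\pmod h$ (Theorem~\ref{thm:powers}).
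\item For $s$ prime to $35$ we determine all the $m$ that have a representation in integers with $x+3y+5z=s$ (Theorem~\ref{thm:exact}). Hence the theorem of Wu and Sun holds without exceptions (Theorem~\ref{thm:four}).
\item The two predictions above fail for at most $O(M^{3/4+\eps})$ numbers $m\le M$, and $5/6$ is the correct density (Theorem~\ref{thm:small}).
\end{itemize}

The third result is elementary and needs no machine computation. The first two use the equidistribution of lattice points on spheres, due to Duke \cite{Duke} and to Duke and Schulze-Pillot \cite{DSP}, and their thresholds are ineffective. The last one uses the circle method.

As in \cite{MT}, we work in the ring $\LL=\ZZ+\ZZ i+\ZZ j+\ZZ k$ of Lipschitz quaternions, with conjugation $\gamma\mapsto\bar\gamma$, norm $\Norm(\gamma)=\gamma\bar\gamma$ and inner product $\gamma\cdot\zeta=\Re(\bar\gamma\zeta)$. We need a theorem of Pall \cite[Theorem 1]{Pall}: if an odd number $n>0$ divides $\Norm(\gamma)$, and no prime factor of $n$ divides $\gamma\in\LL$, then $\gamma$ has a right divisor of norm $n$, unique up to a unit factor on the left.

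We identify $\ZZ^3$ with the pure quaternions of $\LL$, and put $V(D)=\{v\in\ZZ^3:\Norm(v)=D\}$ and $r_3(D)=|V(D)|$. By the theorems of Legendre and Gauss, for $D>0$ the set $V(D)$ is empty exactly when $D$ has the form $4^r(8u+7)$, and it contains a primitive vector when $D\not\equiv0,4,7\pmod 8$. Gauss's class number formula and Siegel's theorem give $r_3(D)\ll D^{1/2+\eps}$, and also $r_3(D)\gg D^{1/2-\eps}$ when $V(D)\ne\emptyset$ and $\ord_2D$ is bounded. We write $\ee(\xi)=\exp(2\pi\sqrt{-1}\,\xi)$, and $\eps$ is an arbitrarily small positive number, on which implied constants may depend.

\section{The general setting}

Fix a primitive $\zeta=a+bi+cj+dk\in\LL$, put $\ell=\Norm(\zeta)$, and consider the system
\begin{equation}\label{eq:main}
\left\{\begin{array}{rcl}
x^2+y^2+z^2+t^2&=&m\\
ax+by+cz+dt&=&s.
\end{array}\right.
\end{equation}
Let $D=\ell m-s^2$. When $D>0$, the real solutions $\gamma=x+yi+zj+tk$ form a two-dimensional sphere $\Sigma(m,s)$ of radius $\sqrt{D/\ell}$. The relation $\bar\gamma\zeta=s+v$ maps it by a similarity onto the sphere of pure quaternions of norm $D$, and
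\begin{equation}\label{eq:cong}
\gamma\in\LL\iff v\in V(D)\ \text{ and }\ (s+v)\bar\zeta\equiv0\pmod\ell.
\end{equation}
So we must find points of $V(D)$ in a given residue class and in a given region. A \emph{cap of radius $\theta$} on a sphere is the set of points at angular distance at most $\theta$ from one of its points. The next statement is a version of the theorem of \cite{DSP} for shrinking caps. We include the deduction from a known bound, as we need this uniformity.

\begin{Prop}\label{prop:equi}
There is an absolute constant $\delta\in(0,1)$ with the following property. Fix $q\ge1$ and $C\ge0$. Let $D$ be a sufficiently large sum of three squares, with $\ord_2D\le C$, which is neither a square nor twice a square, and is not divisible by any odd prime factor of $q$. Let $w\in\ZZ^3$, and suppose that for each prime $p\mid q$ there is $w_p\in w+q\ZZ_p^3$ of norm $D$. Then each cap of radius $\theta\in[D^{-\delta},1]$ on the sphere $\Norm(v)=D$ contains $\gg_q\theta^2r_3(D)$ integer points $v\equiv w\pmod q$.
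\end{Prop}

\begin{proof}
We use the following consequence of \cite[Corollary 2]{BH}. Let $f=\sum a(n)\ee(nz)$ be a cusp form of half-integral weight $\kappa\ge3/2$, level $4L$ and any character, orthogonal to the theta series in one variable if $\kappa=3/2$. Then, with $\|f\|$ the Petersson norm and $A$ an absolute constant,
\begin{equation}\label{eq:BH}
a(n)\ll_L\|f\|\,\frac{(4\pi)^{\kappa/2}}{\Gamma(\kappa)^{1/2}}\,
\bigl(\kappa\gcd(n,(2L)^\infty)\bigr)^A\,n^{\kappa/2-5/16+\eps}.
\end{equation}

Let $P$ be a homogeneous harmonic polynomial of degree $\nu$ with $|P|\le1$ on the unit sphere. Put $\kappa=\nu+3/2$ and
$$\Theta_{w,P}(z)=\sum_{v\equiv w\ (q)}P(v)\,\ee(\Norm(v)z).$$
By \cite[\S2]{Shimura}, this is a sum of modular forms of weight $\kappa$ and level $4q^2$, one for each character, and they are cusp forms if $\nu\ge1$.

Suppose that $\nu\ge1$. For $u$ modulo $2q$ let $\vartheta_u(z)=\sum_{v\equiv u\,(2q)}P(v)\ee(\Norm(v)z/4q)$. Apart from the automorphy factor, $z\mapsto z+1$ and $z\mapsto-1/z$ act on the vector $(\vartheta_u)$ by unitary matrices. Hence $(\Im z)^\kappa\sum_u|\vartheta_u(z)|^2$ is invariant under $\mathrm{SL}_2(\ZZ)$, and to bound it we may assume that $\Im z\ge\sqrt3/2$. Now $\Theta_{w,P}(z)$ is a sum of eight of the $\vartheta_u(4qz)$, and $r_3(n)\ll n^{3/4}$, so
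$$\sup_z(\Im z)^{\kappa/2}|\Theta_{w,P}(z)|
\ll\sup_{Y\ge1/(5q)}\sum_{n\ge1}(nY)^{\kappa/2}e^{-2\pi nY}
\ll_q\frac{\Gamma(\kappa/2+1)}{(2\pi)^{\kappa/2}}
\ll\frac{\kappa\,\Gamma(\kappa)^{1/2}}{(4\pi)^{\kappa/2}}.$$
This also bounds the Petersson norms of the components, which are mutually orthogonal. Thus \eqref{eq:BH} gives
\begin{equation}\label{eq:weyl}
\sum_{v\in V(D),\ v\equiv w\ (q)}P(v/\sqrt D)\ll_{q,C}\nu^{A+1}D^{1/2-1/17}.
\end{equation}

Next let $\nu=0$. Choose $w'\in V(D)$ whose class modulo $q$ contains at least $q^{-3}r_3(D)$ points of $V(D)$. For each $p\mid q$, some element of $\mathrm O_3(\ZZ_p)$ maps $w'$ to $w_p$. Indeed, $\Norm(w'-w_p)+\Norm(w'+w_p)=4D$, and the reflection in a non-isotropic one of $w'\mp w_p$ maps $w'$ to $\pm w_p$. For odd $p$ one of the two norms is a unit, so that reflection is integral. For $p=2$ every isometry is integral, because a vector of $\QQ_2^3$ with integral norm lies in $\ZZ_2^3$.

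Consequently, for every fraction $u/n$, the Gauss sum $\sum\ee(u\Norm(v)/n)$ over $v$ modulo $qn$ is the same on the classes $w$ and $w'$ modulo $q$. These sums determine the values of $\Theta_{w,1}$ and $\Theta_{w',1}$ at the cusps, so the difference of the two series is cuspidal. The theta series in one variable of level $4q^2$ are supported on integers whose squarefree part divides $q$, and $D$ is not such an integer. By \eqref{eq:BH}, the class $w$ contains at least $q^{-3}r_3(D)-O(D^{1/2-1/17})$ points of $V(D)$.

Finally, rescale the cap to the unit sphere and fix an even integer $B\ge A+3$. Take a smooth function $0\le\phi\le1$ supported in the cap, with mean $\gg\theta^2$ and $\Delta^{B/2}\phi\ll\theta^{-B}$. Its harmonic component of degree $\nu\ge1$ is $O(\nu^{1/2-B}\theta^{-B})$. Summing \eqref{eq:weyl} over $\nu$, we get
$$\sum_{v\in V(D),\ v\equiv w\ (q)}\phi(v/\sqrt D)\ge c_q\theta^2r_3(D)-O(\theta^{-B}D^{1/2-1/17})$$
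with $c_q>0$. By the lower bound for $r_3(D)$, we can take $\delta=1/(18(B+2))$.
\end{proof}

The letter $\delta$ keeps this meaning throughout the paper.

\begin{Thm}\label{thm:general}
Fix $\zeta$ and $C$. Suppose that $s$ and $\ell$ have no common odd prime factor, and that $s\equiv m\pmod2$ if $4\mid\ell$. Suppose also that $D=\ell m-s^2$ is a sufficiently large sum of three squares, with $\ord_2D\le C$, and is neither a square nor twice a square. Then each cap of radius $\theta\in[D^{-\delta},1]$ on $\Sigma(m,s)$ contains $\gg\theta^2r_3(D)$ integer solutions of \eqref{eq:main}.
\end{Thm}

\begin{proof}
By \eqref{eq:cong}, the Chinese remainder theorem and Proposition~\ref{prop:equi} with $q=\ell$, it is enough to find, for each $p\mid\ell$, a vector $w_p\in\ZZ_p^3$ of norm $D$ with $(s+w_p)\bar\zeta\equiv0\pmod{\ell\ZZ_p}$.

Let $p$ be odd, and choose $\gamma_0\in\LL$ with $\gamma_0\cdot\zeta=s$. Since $\Norm(\gamma_0+\lambda\zeta)\equiv\Norm(\gamma_0)+2\lambda s\pmod p$, some $\gamma=\gamma_0+\lambda\zeta$ solves \eqref{eq:main} modulo $p$. The gradients $2\gamma$ and $\zeta$ are independent modulo $p$, as $\gamma\cdot\zeta\not\equiv0\equiv\zeta\cdot\zeta$. So $\gamma$ lifts to a $p$-adic solution, and we take $w_p=\bar\gamma\zeta-s$.

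Let $p=2$ and take any $v\in V(D)$. We show that a signed permutation of $v$ serves as $w_2$. Note that $8\nmid\ell$, because $\zeta$ is primitive.
\begin{itemize}
\item Suppose that $\ell\equiv2\pmod4$. In the commutative ring $\LL/2\LL$, the element $\zeta$ is a multiple of $1+f$ for some $f\in\{i,j,k\}$. As $s+v$ has an even number of odd coordinates, it is also a multiple of $1+f$ after a permutation of the coordinates of $v$. We conclude from $(1+f)^2\equiv0\pmod2$.
\item Suppose that $4\mid\ell$ and $m$ is even. Then $8\mid\Norm(s+v)$, so $s+v=2\eta$ with $\eta\in\LL$ of even norm. All the coordinates of $\zeta$ are odd, whence $\eta\bar\zeta\equiv0\pmod2$.
\item Suppose that $4\mid\ell$ and $m,s$ are odd. All the coordinates of $s+v$ and $\zeta$ are odd. Thus $(s+v)\bar\zeta/4$ is a product of two Hurwitz integers, and it lies in $\LL$ if its real part is an integer. A change of sign in one coordinate of $v$ alters this real part by half an odd integer, so this can be arranged.\qedhere
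\end{itemize}
\end{proof}

We can now treat all these linear forms and all powers at once.

\begin{Thm}\label{thm:powers}
Let $a,b,c,d$ be integers with no common factor, at least one of them positive. Let $\ell=a^2+b^2+c^2+d^2$ and $h\ge1$. If the odd part of $m>0$ is sufficiently large, the following are equivalent:
\begin{itemize}
\item[i)] there are positive integers $x,y,z,t,n$ with $x^2+y^2+z^2+t^2=m$ and $ax+by+cz+dt=n^h$;
\item[ii)] $\ell m$ is not of the form $4^r(8u+7)$ with $r\not\equiv0,\pm1\pmod h$.
\end{itemize}
When they hold and $4^h\nmid m$, the number of solutions is $m^{\frac12+\frac1{2h}+o(1)}$.
\end{Thm}

\begin{proof}
Write $n=2^gn'$ with $n'$ odd, and $D=\ell m-n^{2h}$. If $\ell m=4^r(8u+7)$, then $D$ has the following form, for some integer $u'$:
$$\begin{array}{c|ccccc}
gh-r&\le-2&-1&0&1&\ge2\\\hline
D&4^{gh}(8u'+7)&4^{r-1}(8u'+3)&4^r(8u'+6)&4^r(8u'+3)&4^r(8u'+7)
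\end{array}$$
By \eqref{eq:cong}, a solution requires $D$ to be a sum of three squares. So i) implies ii).

Assume ii). Dividing $m$ by $4^h$ does not affect ii), and a solution for $m/4^h$, multiplied by $2^h$, is a solution for $m$. So we may assume that $4^h\nmid m$, whence $\ord_2(\ell m)\le2h+1$. We choose $g$ by the first of the following rules that applies.
\begin{itemize}
\item If $4\mid\ell$ and $m$ is odd, take $g=0$. Then $D\equiv3\pmod8$.
\item If $\ell m$ is a sum of three squares, take $g=3$. As $6h\ge2h+4$, the numbers $D$ and $\ell m$ have the same $2$-adic order, and their odd parts agree modulo $8$.
\item If $\ell m=4^r(8u+7)$, take $g\ge0$ with $|gh-r|\le1$. If $4\mid\ell$, then $m$ is even, so $r\ge2$ and $g\ge1$.
\end{itemize}
In each case $D$, if positive, is a sum of three squares with $\ord_2D\le2h+1$, and $n\equiv m\pmod2$ if $4\mid\ell$.

Since $\zeta$ has a positive coordinate, there is a unit vector $\gamma$ with positive coordinates and $0<\gamma\cdot\zeta<\sqrt\ell$. By continuity, there are $\theta\in(0,1]$ and a closed interval $J\subset(0,\sqrt\ell)$ of positive length such that, for $s/\sqrt m\in J$, the sphere $\Sigma(m,s)$ has a cap of radius $\theta$ inside the positive orthant. There are $\gg m^{1/(2h)}$ numbers $n'\equiv1\pmod{2\ell}$ with $n^h/\sqrt m\in J$, and they all have $D\asymp m$. Only $O(m^\eps)$ of them make $D$ a square or twice a square, since each of those gives a representation of $\ell m$ by $X^2+Y^2$ or $X^2+2Y^2$. Each of the others yields $\gg m^{1/2-\eps}$ positive solutions, by Theorem~\ref{thm:general}. The matching upper bound follows from $r_3(D)\ll D^{1/2+\eps}$.
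\end{proof}

For $h\le3$ condition ii) always holds. In particular, the analogue of the 1-3-5 theorem is true for each of these linear forms, except possibly for finitely many numbers and their multiples by powers of $16$. For $x+3y+3z+4t$ this was suggested by the computations mentioned at the end of \cite{MT}. For $x+3y+5z$ and $16\nmid m$, we get $m^{3/4+o(1)}$ representations.

\section{The 1-3-5 system}

We now turn to
\begin{equation}\tag{1-3-5}\label{eq:135}
\left\{\begin{array}{rcl}
x^2+y^2+z^2+t^2&=&m\\
x+3y+5z&=&s.
\end{array}\right.
\end{equation}
Sufficient conditions for its solvability, involving the classes of $m$ and $s$ modulo $3$, were given in \cite[Theorem 4]{MT}. For $s$ prime to $35$ there is an exact criterion.

\begin{Thm}\label{thm:exact}
Let $m\in\NN$ and $s\in\ZZ$, with $\gcd(s,35)=1$. The system \eqref{eq:135} has integer solutions if and only if $35m-s^2$ is a sum of three squares and is not of the form $19\cdot4^r$.
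\end{Thm}

The condition is necessary. Indeed, an integer solution gives the vector
$$(A,B,C)=(3x-y+5t,\ 5x-z-3t,\ -5y+3z-t),$$
of norm $D=35m-s^2$, with $5A-3B-C=35t$. If $D=19\cdot4^r$, this vector is $2^r$ times a signed permutation of $(1,3,3)$. For such a permutation $5A-3B-C$ is odd and at most $25$ in absolute value, hence not divisible by $35$.

For the converse we assume, until the end of the next section, that $\gcd(s,35)=1$, that $V=V(D)$ is not empty, and that \eqref{eq:135} has no integer solution. We must show that $D=19\cdot4^r$.

A \emph{frame} is an ordered pair $(f,e)$ of orthogonal elements of $\{\pm i,\pm j,\pm k\}$. Each frame defines an automorphism of $\LL$, sending $i,j,k$ to $f,e,fe$. Put
$$\beta(f,e)=4+3f+3e-fe.$$
Let $v\in V$. By Pall's theorem $s+v=\gamma\zeta$ with $\Norm(\gamma)=m$ and $\Norm(\zeta)=35$, where $\zeta$ is unique up to a unit on the left. Up to order and signs, the coordinates of $\zeta$ are $(1,3,5,0)$ or $(1,3,3,4)$. As observed in \cite{MT}, the first case gives a solution of \eqref{eq:135}, because $\bar\gamma\cdot\zeta=s$. So we are in the second case. Exactly one left associate of $\zeta$ then has real part $4$, and it equals $\beta(f,e)$ for exactly one frame. We have obtained the following.

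\begin{Lem}
For each $v\in V$ there is a unique frame $F(v)$ such that $\beta(F(v))$ is a right divisor of $s+v$.\qed
\end{Lem}

\section{Using primes in $\LL$ with norms 5 and 7 together}

Conjugation by primes of small norm is the main tool of \cite{MT}. We shall iterate it, as in Linnik's ergodic method (see \cite{EMV}), and exploit the fact that the moves at $5$ and at $7$ commute, as in the tilings of Mozes \cite{Mozes}. For a frame $(f,e)$ put
$$\pi(f)=1+2f,\qquad\rho(f,e)=2+f-e+fe,\qquad\sigma(f,e)=2-f+e+fe.$$
Multiplying out for the frame $(i,j)$, and then applying an automorphism, one finds
\begin{equation}\label{eq:meta}
\beta(f,e)=\sigma(f,e)\,\pi(f)=\pi(e)\,\rho(f,e).
\end{equation}

Let $F(v)=(f,e)$ and $s+v=\gamma\beta(f,e)$. By \eqref{eq:meta} and Pall's theorem, $\pi(f)$ is the only right divisor of $s+v$ with norm $5$ and real part $1$, and $\rho(f,e)$ is the only one with norm $7$ and real part $2$. Define
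$$T_5v=\pi(f)\,v\,\pi(f)^{-1},\qquad T_7v=\rho(f,e)\,v\,\rho(f,e)^{-1}.$$
Then
\begin{equation}\label{eq:moves}
s+T_5v=\pi(f)\,\gamma\,\sigma(f,e),\qquad s+T_7v=\rho(f,e)\,\gamma\,\pi(e).
\end{equation}
So $T_5$ and $T_7$ map $V$ into itself. They commute, since by \eqref{eq:meta} and \eqref{eq:moves} both $s+T_7T_5v$ and $s+T_5T_7v$ equal $\beta(f,e)\gamma$.

If $v'\in V$ and $\eta$, of norm $5$ or $7$, is a left divisor of $s+v'$, then $\bar\eta$ is not a right divisor of $s+v'$. Otherwise $\bar\eta$ would be a right divisor of $(s+v')+(s-v')=2s$, whose norm is prime to $35$. Together with \eqref{eq:moves}, this gives two rules:
\begin{itemize}
\item[(a)] $F(T_5v)=(f',e')$, where $\rho(f',e')=\sigma(f,e)$ and $f'\ne-f$;
\item[(b)] $F(T_7v)=(e,e'')$, where $\rho(e,e'')\ne\overline{\rho(f,e)}$.
\end{itemize}

\begin{Lem}\label{lem:rigid}
For each $v\in V$, with $F(v)=(f,e)$, there is a sign $\sg(v)$ such that $F(T_7v)=(e,\sg(v)fe)$. Moreover $\sg(T_5v)=\sg(v)$, and
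$$F(T_5v)=\begin{cases}(fe,f)&\text{if }\sg(v)=1,\\(e,-fe)&\text{if }\sg(v)=-1.\end{cases}$$
\end{Lem}

\begin{proof}
The automorphisms defined by frames preserve $V$ and commute with $F$, $T_5$ and $T_7$, so we may assume that $F(v)=(i,j)$. Rule (a) says that $f'-e'+f'e'=-i+j+k$ and $f'\ne-i$. Hence $F(T_5v)$ is $(k,i)$ or $(j,-k)$. Rule (b) says that $F(T_7v)=(j,e'')$ with $e''\in\{-i,k,-k\}$.

Let $(f^*,e^*)$ be the frame of $T_7T_5v=T_5T_7v$. Rule (b) applied to $T_5v$ gives $f^*=e'\in\{i,-k\}$. Rule (a) applied to $T_7v$ gives
$$\rho(f^*,e^*)=\sigma(j,e'')=\begin{cases}2-i-j+k&\text{if }e''=-i,\\2+i-j+k&\text{if }e''=k,\\2-i-j-k&\text{if }e''=-k.\end{cases}$$
But $f^*\cdot\rho(f^*,e^*)=1$. This leaves two possibilities:
$$\begin{array}{cccc}
F(v)&F(T_7v)&F(T_5v)&F(T_7T_5v)\\\hline
(i,j)&(j,k)&(k,i)&(i,j)\\
(i,j)&(j,-k)&(j,-k)&(-k,i)
\end{array}$$
Since $ij=k$ and $ki=j$, in the first row both $v$ and $T_5v$ have sign $1$. Since $j(-k)=-i$, in the second row both have sign $-1$.
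\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $v\in V$, and assume again that $F(v)=(i,j)$. By Lemma~\ref{lem:rigid}, the frames of $v,T_5v,T_5^2v,\ldots$ run periodically through $(i,j),(k,i),(j,k)$, or through $(i,j),(j,-k),(-k,i)$. Hence $T_5^{3n}v=\tau^nv\tau^{-n}$ for all $n\in\NN$, where $\tau$ is respectively
$$\pi(j)\pi(k)\pi(i)=-7+2(3i+3j-k)\quad\text{or}\quad\pi(-k)\pi(j)\pi(i)=-7+2(3i-j-3k).$$
Conjugation by $\tau$ is a rotation about the pure part of $\tau$, through an angle $\psi$ with $2\cos\psi=-54/125$. This number is not an algebraic integer, so the rotation has infinite order. As $V$ is finite, $v$ lies on its axis.

Thus $D=19g^2$ for some integer $g>0$, and \emph{every} element of $V$ is $g$ times a signed permutation of $(1,3,3)$. Write $g=2^rg'$ with $g'$ odd. Since $19g'^2\equiv3\pmod8$, there is a primitive vector $v'$ of norm $19g'^2$. Then $2^rv'\in V$ is divisible by $g$, which forces $g'=1$.
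\end{proof}

\section{Integer solutions}

\begin{Lem}\label{lem:choice}
Let $16\nmid m$ and let $s_0$ be odd. Put $s=s_0$ if $m\equiv4,5\pmod8$, and $s=4s_0$ otherwise. If $D=35m-s^2$ is positive, then it is a sum of three squares, and $\ord_2D\in\{0,1,3\}$.
\end{Lem}

\begin{proof}
For $m\equiv1,2,\ldots,7\pmod8$ one gets $D\equiv3,6,1,3,6,2,5\pmod8$, respectively. For $m\equiv8\pmod{16}$ one gets $D\equiv8\pmod{16}$.
\end{proof}

If $7\nmid s$, then $35m-s^2$ is a non-residue modulo $7$, while $2$ is a residue. So in Theorem~\ref{thm:general} the hypothesis that $D$ is neither a square nor twice a square holds automatically for the system \eqref{eq:135}.

\begin{Thm}\label{thm:four}
Every positive integer $m$ equals $x^2+y^2+z^2+t^2$ for some $x,y,z,t\in\ZZ$ such that $x+3y+5z$ is a power of $4$. If $16\nmid m$, this power can be taken in $\{1,4\}$. If in addition $m$ is sufficiently large, one can also require $x,y>0>z$.
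\end{Thm}

\begin{proof}
Let $16\nmid m$, and apply Lemma~\ref{lem:choice} with $s_0=1$. The resulting $D$ has the form $19\cdot4^r$ only if $D=19$, that is, only if $m=1$, and then $(1,0,0,0)$ is a solution. In all other cases Theorem~\ref{thm:exact} applies. Multiplying a solution by $4$ takes us from $m$ to $16m$, which gives the first assertion. For the last one, apply Theorem~\ref{thm:general} to a cap of small fixed radius around the point of $\Sigma(m,s)$ nearest to $\sqrt{m/6}\,(2,1,-1,0)$.
\end{proof}

The last assertion proves \cite[Conjecture 4.5(ii)]{Sun19}, which asks for $|x+3y-5z|$ to be a power of $4$ with $x,y,z,t\in\NN$, for all large $m$ not divisible by $16$.

\section{Natural solutions}\label{sec:nat}

In \cite{MT} the signs of the variables are controlled by taking $s\ge\sqrt{34m}$. We can go below this range by a power of $m$.

\begin{Prop}\label{prop:nat}
Fix $C$, and let $m$ be sufficiently large. Let $s\ge m^{(1-\delta)/2}$ be prime to $35$, and suppose that $D=35m-s^2$ has $\ord_2D\le C$. Then \eqref{eq:135} has solutions in $\NN$ if and only if $D$ is a sum of three squares and is not of the form $19\cdot4^r$.
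\end{Prop}

\begin{proof}
By Theorem~\ref{thm:exact}, only sufficiency needs a proof. The sign of $t$ is immaterial. A solution in which one of $x,y,z$ is negative has $s<\sqrt{34m}$, by the Cauchy--Schwarz inequality applied to the other two variables. So Theorem~\ref{thm:exact} settles the case $s^2\ge34m$.

Otherwise $D\ge m$. The sphere $\Sigma(m,s)$ has radius at most $\sqrt m$ and contains the point
$$\left(\frac s{35},\frac{3s}{35},\frac{5s}{35},\sqrt{\frac D{35}}\right).$$
The cap of radius $\theta=s/(35\sqrt m)$ around this point stays within distance $s/35$ of it, so $x,y,z\ge0$ on the cap. For large $m$ we have $1\ge\theta\ge m^{-\delta/2}/35\ge D^{-\delta}$, and Theorem~\ref{thm:general} applies.
\end{proof}

Call $S\subseteq\NN$ a \emph{target set} if for every $m\in\NN$ there are $x,y,z,t\in\NN$ with $x^2+y^2+z^2+t^2=m$ and $x+3y+5z\in S$. Write $S(X)$ for the number of elements of $S$ up to $X$. The 1-3-5 theorem provides a target set with $S(X)\sim\sqrt X$.

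\begin{Mthm}
There is a target set $S$, consisting of perfect squares, with $S(X)\ll\log X\log\log X$. Conversely, every target set satisfies $S(X)\gg\log X\log\log X$ for large $X$.
\end{Mthm}

\begin{proof}
Let $E=\{\lfloor(1+\delta/2)^\nu\rfloor:\nu\in\NN\}$. Given a large $m$ with $16\nmid m$, let $b$ be the largest element of $E$ with $4\cdot9^b\le\sqrt m$. Then
$$9^b\ge m^{1/(2+\delta)-o(1)}\ge m^{(1-\delta)/2}.$$
Lemma~\ref{lem:choice}, with $s_0=9^b$, gives $s\in\{9^b,4\cdot9^b\}$ for which $D$ is a sum of three squares with $\ord_2D\le3$. Since $D\ge34m$, it is not of the form $19\cdot4^r$. By Proposition~\ref{prop:nat}, the system \eqref{eq:135} has a solution in $\NN$.

By the 1-3-5 theorem, $m=0$ and the finitely many remaining $m$ with $16\nmid m$ have solutions in $\NN$ with $s=n^2$, where $n$ is at most some constant $n_0$. Passing from $m$ to $16m$ as before, we see that
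$$S=\{4^r9^b:r\in\NN,\ b\in E\}\cup\{4^rn^2:r\in\NN,\ 0\le n\le n_0\}$$
is a target set. Its nonzero elements up to $X$ involve $O(\log X)$ values of $r$ and $O(\log\log X)$ values of $b$.

Now let $S$ be any target set. For $H\ge1$ put $m_H=64H^2-12$, and consider a solution in $\NN$ of \eqref{eq:135} with $m=m_H$. As $t\le8H-1$, we have $x^2+y^2+z^2\ge16H-13\ge H$, and therefore
\begin{equation}\label{eq:range}
\sqrt H\le s\le\sqrt{35m_H}<48H.
\end{equation}
Also $8\nmid s$, for otherwise $35m_H-s^2$ would have the form $4(8u+7)$.

Four squares whose sum is divisible by $8$ are all even. Since $4\mid m_H$, each representation of $64^rm_H$ is therefore $8^r$ times a representation of $m_H$. So, for all $r$ and $H$, the set $S$ contains a number $8^rs$ with $8\nmid s$ and $s$ in the range \eqref{eq:range}. For $H=2^{3^\nu}$ with $\nu\ge3$ these ranges are disjoint, so distinct pairs $(r,\nu)$ give distinct elements of $S$. There are $\gg\log X\log\log X$ pairs with $8^r\le\sqrt X$ and $48H\le\sqrt X$.
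\end{proof}

\section{Natural solutions with a small coordinate}

We now prescribe $x\in\{0,3\}$, or $y=0$. In the first case put $(\lambda,d,b)=(3,34,x)$, and in the second put $(\lambda,d,b)=(1,26,0)$. Let
$$N=d(m-b^2),\qquad P(n)=(n^2-b)^2.$$
It is enough to find integers $n>0$, $U$ and $t$ with
\begin{equation}\label{eq:quartic}
N=P(n)+U^2+dt^2,\qquad5|U|\le n^2-b.
\end{equation}
Indeed, put $W=n^2-b$. The number $d=\lambda^2+25$ is twice a prime and divides $W^2+U^2$. So $W\equiv U\pmod2$ and $(\lambda W+5U)(\lambda W-5U)\equiv0\pmod d$. After changing the sign of $U$ if necessary, $d$ divides $\lambda W+5U$, and then also $5W-\lambda U$. The natural numbers $w=(\lambda W+5U)/d$ and $z=(5W-\lambda U)/d$ satisfy
$$b^2+w^2+z^2+t^2=m,\qquad b+\lambda w+5z=n^2,$$
as required.

Call $N$ \emph{suitable} if $d\mid N$ and, for some $n$, the number $N-P(n)$ is not divisible by $32$ and is a value of $U^2+dt^2$ over $\ZZ_2$. We shall solve \eqref{eq:quartic} for almost all suitable $N$. The model is the problem of two squares and an $h$-th power, studied by Davenport and Heilbronn \cite{DH}, for which Br\"udern \cite{Bru} obtained $O(M^{1-1/h+\eps})$ exceptions.

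For $\gcd(a,q)=1$ define
\begin{gather*}
G(a,q)=\sum_{U,t\bmod q}\ee\Bigl(\frac{a(U^2+dt^2)}q\Bigr),\qquad
S(a,q)=\sum_{n\bmod q}\ee\Bigl(\frac{aP(n)}q\Bigr),\\
A(q,N)=q^{-3}\sideset{}{^*}\sum_{a\bmod q}G(a,q)S(a,q)\,\ee(-aN/q),
\end{gather*}
where the star restricts the sum to reduced classes. As usual, $G(a,q)\ll q$, the function $A(q,N)$ is real and multiplicative in $q$, and $p^{2r}\sum_{\nu\le r}A(p^\nu,N)$ is the number of solutions modulo $p^r$ of the equation in \eqref{eq:quartic}.

\begin{Lem}\label{lem:series}
Let $M^{1/4}\ll H\le M^{1/4}$. For all but $O(M^{3/4+\eps})$ of the suitable $N\in(M,2M]$ one has $\sum_{q\le H}A(q,N)\gg(\log M)^{-5}$.
\end{Lem}

\begin{proof}
Let $\varrho(p^\nu)$ be the number of roots of $P-N$ modulo $p^\nu$. Each of them lies within $p^{-\nu/4}$ of one of the four roots in $\overline{\QQ}_p$, so $\varrho(p^\nu)\le4p^{\nu-\lceil\nu/4\rceil}$. For $p\nmid d$ we have $G(a,p^\nu)=\left(\frac{-d}p\right)^\nu p^\nu$, whence
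$$A(p^\nu,N)=\Bigl(\frac{-d}p\Bigr)^\nu\,\frac{\varrho(p^\nu)-\varrho(p^{\nu-1})}{p^\nu}.$$
For $p\mid d$ and $\nu>3$, the sum $G(a,p^\nu)$ is unchanged when $a$ is multiplied by the square of a unit, so it depends only on $a$ modulo $p^3$. Hence only the $n$ with $p^{\nu-3}\mid P(n)-N$ contribute to $A(p^\nu,N)$, each by $O(p^{-\nu})$. For all $p$ we conclude that
\begin{equation}\label{eq:A}
A(p^\nu,N)\ll p^{-\lceil\nu/4\rceil}.
\end{equation}
If $p\nmid dN(N-b^2)$, the roots modulo $p$ are simple, and $A(p^\nu,N)=0$ for $\nu\ge2$. Therefore
\begin{equation}\label{eq:full}
\sum_{q\text{ squarefull}}|A(q,N)|\,q^{1/8}\le\prod_{p\mid dN(N-b^2)}\bigl(1+O(p^{-1/2})\bigr)\le\exp\bigl(O(\sqrt{\log M})\bigr).
\end{equation}

We bound $\sigma_p=\sum_\nu A(p^\nu,N)$ from below by Hensel's lemma. For $p\nmid d$, each $n$ with $P(n)\not\equiv N$ gives at least $p-1$ nonsingular solutions modulo $p$. As $P(0),P(1),P(2)$ are not all congruent, $\sigma_p\ge(1-\min(4,p-1)/p)(1-1/p)$. For $p=d/2$ we have $p\mid N$ and $p\equiv1\pmod4$, so there is a solution modulo $p$ with $p\nmid U$, and $\sigma_p\gg1$. For $p=2$, suitability gives a solution in which $U$ or $t$ has $2$-adic order at most $2$, and again $\sigma_2\gg1$. Thus, with $Y=\exp((\log M)^{2/3})$,
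$$\sum_{q\ Y\text{-smooth}}A(q,N)=\prod_{p\le Y}\sigma_p\gg(\log M)^{-5}.$$
By \eqref{eq:A}, the terms with $q>H$ contribute at most
$$\sum_{q\ Y\text{-smooth}}|A(q,N)|\,(q/H)^{1/\log Y}\ll H^{-1/\log Y}(\log M)^{O(1)}=o\bigl((\log M)^{-5}\bigr).$$

It remains to obtain the same bound for the sum over the $q\le H$ that are not $Y$-smooth. Write $q=q_1q_2$ with $q_1$ squarefree, $q_2$ squarefull and $\gcd(q_1,q_2)=1$. By \eqref{eq:A} and \eqref{eq:full}, the terms with $q_2>Y$ contribute $O(Y^{-1/9})$. If $q_2\le Y$, then $q_1>Y$. For each such $q_2$ we split the sum over $q_1$ into $O(\log M)$ sums
$$Z(N)=\sum_{q_1\in\mathcal Q}A(q_1,N),$$
where $\mathcal Q$ is a set of squarefree numbers in $[Q,2Q)$, independent of $N$, and $Y\le Q\le H$.

Let $\nu$ be the least integer with $Q^\nu\ge M^{1/4}$, so that $\nu\ll(\log M)^{1/3}$. Then $Z^\nu$ is a trigonometric polynomial whose frequencies have denominators at most $(2Q)^\nu\le M^{1/2+o(1)}$. We use the large sieve inequality \cite[Theorem 7.7]{IK}, in its dual form
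\begin{equation}\label{eq:LS}
\sum_{M<N\le2M}\Bigl|\sum_{q\le R}\sideset{}{^*}\sum_{a\bmod q}c_{a/q}\,\ee(-aN/q)\Bigr|^2\ll(M+R^2)\sum|c_{a/q}|^2.
\end{equation}
It bounds $\sum_NZ(N)^{2\nu}$ by $M^{1+o(1)}$ times the mean of $Z^{2\nu}$ over a full period. Each $A(p,\cdot)$ has mean zero, so on expanding the power, a term has mean zero if some prime divides exactly one of its $2\nu$ moduli. We have $|A(p,N)|\le K/p$ for an absolute constant $K$, and $1/q_1\le Q^{-1/2+\eps}q_1^{-1/2-\eps}$. So the mean is at most
$$Q^{-\nu+2\nu\eps}\prod_p\Bigl(1+\sum_{r\ge2}\binom{2\nu}r\bigl(Kp^{-1/2-\eps}\bigr)^r\Bigr)\le Q^{-\nu+2\nu\eps}\exp\bigl(O(\nu^2)\bigr),$$
by the inequality $e^u-u\le e^{u^2}$ with $u=2\nu Kp^{-1/2-\eps}$. Hence $|Z(N)|>Q^{-\eps}$ for at most $M^{1+o(1)}Q^{-\nu(1-4\eps)}\le M^{3/4+\eps+o(1)}$ values of $N$.

We discard these values for each of the $O(Y\log M)=M^{o(1)}$ sums $Z$. For the remaining $N$, the terms with $q_2\le Y$ contribute $O(Y^{-\eps/2})$, by \eqref{eq:full}. This is $o((\log M)^{-5})$, and the lemma follows.
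\end{proof}

\begin{Prop}\label{prop:quartic}
The conditions \eqref{eq:quartic} can be satisfied for all but $O(M^{3/4+\eps})$ of the suitable $N\le M$.
\end{Prop}

\begin{proof}
It suffices to treat $M<N\le1.01M$, with $M$ large. Let $I$ be the set of $n>0$ with $0.98M\le P(n)\le0.99M$. It is an interval of $H$ integers, with $M^{1/4}\ll H\le M^{1/4}$, and $P$ is injective on it. For $n\in I$ we have $0<N-P(n)\le0.03M\le P(n)/25$, so the inequality in \eqref{eq:quartic} follows from the equation. Let $r(l)$ be the number of solutions of $U^2+dt^2=l$. We need the positivity of
$$R(N)=\sum_{n\in I}r(N-P(n)).$$
Call a function of $N$ \emph{negligible} if the sum of its squared moduli over our range is $O(M^{1+\eps}H)$. We claim that
\begin{equation}\label{eq:claim}
R(N)-\frac{\pi H}{\sqrt d}\sum_{q\le H}A(q,N)\quad\text{is negligible.}
\end{equation}
The modulus of this difference then exceeds $HM^{-\eps}$ for only $O(M^{1+3\eps}/H)$ values of $N$, and Lemma~\ref{lem:series} completes the proof.

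To prove \eqref{eq:claim}, put
$$r^\sharp(l)=\frac\pi{\sqrt d}\sum_{q\le\sqrt M}\ \sideset{}{^*}\sum_{a\bmod q}\frac{G(a,q)}{q^2}\,\ee(-al/q).$$
We first show that, uniformly in the real number $\xi$,
\begin{equation}\label{eq:sup}
\sum_{l\ge0}\bigl(r(l)-r^\sharp(l)\bigr)e^{-l/M}\ee(l\xi)\ll\sqrt M\log^2M.
\end{equation}
Let $\xi$ lie on the arc of $a/q$ in the Farey dissection of order $\lfloor\sqrt M\rfloor$. Put $\omega=1/M-2\pi\sqrt{-1}\,(\xi-a/q)$ and $\mu=(Mq^2|\omega|^2)^{-1}$, so that $\mu\gg1$. Poisson summation in $U$ and $t$, in classes modulo $q$, evaluates the part involving $r$ as
$$\frac{\pi\,G(a,q)}{\sqrt d\,q^2\omega}+O\Bigl(\frac{e^{-c\mu}}{q|\omega|}\Bigr)$$
for some $c>0$, and the error is $\sqrt{M\mu}\,e^{-c\mu}\ll\sqrt M$. The term $a/q$ of $r^\sharp$ gives the same main term up to $O(1)$, since $(1-e^{-\omega})^{-1}=\omega^{-1}+O(1)$. Any other term $a'/q'$ contributes $O(1/(q'\|\xi-a'/q'\|))$. The fractions with $Q\le q'<2Q$ are $(2Q)^{-2}$-spaced, and those other than $a/q$ are at distance $\gg1/(Q\sqrt M)$ from $\xi$. So they contribute $O(\sqrt M+Q\log M)$, and \eqref{eq:sup} follows.

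Multiply \eqref{eq:sup} by $\sum_{n\in I}e^{-P(n)/M}\ee(P(n)\xi)$ and apply Parseval's identity. With $g_J(\xi)=\sum_{n\in J}\ee(P(n)\xi)$, we find that $R(N)$ differs by a negligible function from
\begin{equation}\label{eq:sharp}
\frac\pi{\sqrt d}\sum_{q\le\sqrt M}\ \sideset{}{^*}\sum_{a\bmod q}\frac{G(a,q)}{q^2}\,g_I(a/q)\,\ee(-aN/q).
\end{equation}
Consider the part of \eqref{eq:sharp} with $Q\le q<2Q$, and replace $g_I$ in it by $c_qg_{J_q}$, where $|c_q|\le1$ and all the $J_q$ lie in one set $J\subseteq I$. By \eqref{eq:LS} and the divisor bound, the sum of its squared moduli is
$$\ll\frac M{Q^2}\sum_{Q\le q<2Q}q\,\bigl|\{(n,n')\in J^2:q\mid P(n)-P(n')\}\bigr|\ll M|J|+\frac{M^{1+\eps}|J|^2}Q.$$
So such a part is negligible if $|J|\le2Q$. This disposes of the terms of \eqref{eq:sharp} with $q>H$. For $q\le H$, periodicity gives
$$g_I(a/q)=\frac Hq\,S(a,q)+g_{J_q}(a/q)-\Bigl\{\frac Hq\Bigr\}\,g_{J'_q}(a/q),$$
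where $J_q$ and $J'_q$ consist of the first $q\{H/q\}$ and the first $q$ elements of $I$. The last two terms are negligible by the same estimate, and the first one gives \eqref{eq:claim}.
\end{proof}

It remains to choose, for each $m$ with $16\nmid m$, a prescription that makes $N$ suitable. Over $\ZZ_2$, the values of $U^2+dt^2$ are closed under multiplication, and they include $4$ and all the units congruent to $1$ or $3$ modulo $8$. For $d=34$ they also include $2$, since $17$ is a $2$-adic square. In each row of the following table, the odd part of $N-P(n)$ is $1$ or $3$ modulo $8$, so $N$ is suitable.
$$\begin{array}{l|c|c|c}
\text{class of }m&\text{prescription}&n&\ord_2(N-P(n))\\\hline
1,3\bmod8&x=0&0&1\\
2,5,6\bmod8&x=0&1&0\\
4,12\bmod32&x=0&0&3\\
20\bmod32&x=0&2&3\\
8,24\bmod64&x=0&0&4\\
40,56\bmod64&y=0&0&4\\
7\bmod8&x=3&0&0\\
28\bmod32&x=3&1&1
\end{array}$$
The last two rows contain exactly those $m$ that are not sums of three squares. Proposition~\ref{prop:quartic} now gives the following.

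\begin{Thm}\label{thm:small}
For all but $O(M^{3/4+\eps})$ of the numbers $m\le M$ with $16\nmid m$, there are $x,y,z,t\in\NN$ such that $x^2+y^2+z^2+t^2=m$, the number $x+3y+5z$ is a positive square, and
\begin{itemize}
\item[i)] $xy=0$, if $m$ is a sum of three squares;
\item[ii)] $x=3$, otherwise.\qed
\end{itemize}
\end{Thm}

In case ii) no representation can have $xy=0$, and these $m$ form a proportion $(\frac18+\frac1{32})/\frac{15}{16}=\frac16$ of the non-multiples of $16$. This confirms the density $5/6$ predicted in \cite{MRT}. Multiplication by $4$ preserves the property that $3x$ or $y$ is a square, so the prediction of Sun quoted in the introduction also has $O(M^{3/4+\eps})$ exceptions up to $M$.

We close with what is left open. We have not shown that the exceptional set in Theorem~\ref{thm:small} is finite; by \eqref{eq:quartic}, this is a problem of the same kind as representing an individual number by two squares and a fourth power. Also, because of the use of Siegel's theorem, we have no numerical value for the constant $n_0$ in the proof of the Main Theorem, nor for the thresholds in Theorem~\ref{thm:powers} and in the last assertion of Theorem~\ref{thm:four}.

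\begin{thebibliography}{99}
\bibitem{BH} V. Blomer and G. Harcos. Hybrid bounds for twisted $L$-functions. \textit{J. Reine Angew. Math.}, 621:53--79, 2008. Addendum, 694:241--244, 2014.
\bibitem{Bru} J. Br\"udern. Sums of squares and higher powers. \textit{J. London Math. Soc. (2)}, 35:233--243, 1987.
\bibitem{CMR} J. Costa, A. Machiavelo and R. Reis. Corrigendum to ``Zhi-Wei Sun's 1-3-5 conjecture and variations''. Appended to arXiv:2003.02592.
\bibitem{DH} H. Davenport and H. Heilbronn. Note on a result in the additive theory of numbers. \textit{Proc. London Math. Soc. (2)}, 43:142--151, 1937.
\bibitem{Duke} W. Duke. Hyperbolic distribution problems and half-integral weight Maass forms. \textit{Invent. Math.}, 92:73--90, 1988.
\bibitem{DSP} W. Duke and R. Schulze-Pillot. Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids. \textit{Invent. Math.}, 99:49--57, 1990.
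\bibitem{EMV} J. Ellenberg, Ph. Michel and A. Venkatesh. Linnik's ergodic method and the distribution of integer points on spheres. In \textit{Automorphic Representations and $L$-functions}, Tata Inst. Fund. Res., 119--185, 2013.
\bibitem{He} B. He. The strong 24-conjecture. arXiv:2609.13338, 2026.
\bibitem{IK} H. Iwaniec and E. Kowalski. \textit{Analytic Number Theory}. Amer. Math. Soc., 2004.
\bibitem{MRT} A. Machiavelo, R. Reis and N. Tsopanidis. Report on Zhi-Wei Sun's 1-3-5 conjecture and some of its refinements. \textit{J. Number Theory}, 222:21--29, 2021.
\bibitem{MT} A. Machiavelo and N. Tsopanidis. Zhi-Wei Sun's 1-3-5 conjecture and variations. \textit{J. Number Theory}, 222:1--20, 2021.
\bibitem{Mozes} S. Mozes. A zero entropy, mixing of all orders tiling system. \textit{Contemp. Math.}, 135:319--325, 1992.
\bibitem{Pall} G. Pall. On the arithmetic of quaternions. \textit{Trans. Amer. Math. Soc.}, 47:487--500, 1940.
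\bibitem{SheWu} Y.-F. She and H.-L. Wu. Sums of four squares with a certain restriction. arXiv:2010.02067, 2020.
\bibitem{Shimura} G. Shimura. On modular forms of half integral weight. \textit{Ann. of Math.}, 97:440--481, 1973.
\bibitem{Sun17} Z.-W. Sun. Refining Lagrange's four-square theorem. \textit{J. Number Theory}, 175:167--190, 2017.
\bibitem{Sun19} Z.-W. Sun. Restricted sums of four squares. \textit{Int. J. Number Theory}, 15:1863--1893, 2019.
\bibitem{WuShe} H.-L. Wu and Y.-F. She. On restricted sums of four squares and Zhi-Wei Sun's $x+24y$ conjecture. arXiv:2511.23223, 2025.
\bibitem{WuSun} H.-L. Wu and Z.-W. Sun. On the 1-3-5 conjecture and related topics. \textit{Acta Arith.}, 193:253--268, 2020.
\bibitem{ZhouShe} G.-L. Zhou and Y.-F. She. Numbers represented by restricted sums of four squares. arXiv:2011.01658, 2020.
\end{thebibliography}

\end{document}
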